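\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The matrix weighted Carleson embedding theorem]
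{The sharp constant in the matrix weighted\\ Carleson embedding theorem\\ with applications to maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine how the constant in the Carleson embedding theorem for $d\times d$ matrix weights depends on $d$, answering a question of Petermichl, Pott and Reguera. The best constant valid for all weights is exactly $4d^2$; the earlier lower bound was of order $\log^2 d$. Using a reverse H\"older inequality, we prove that for weights with $A_2$ characteristic at most $A$ the best constant is comparable to $\min\{d,\log(2dA)\}^2$. As an application, we show that the norm of the matrix weighted dyadic maximal operator grows at most logarithmically in $d$ when the characteristic is fixed, but can exceed $\sqrt d$ in general.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the dimensional growth in the Carleson embedding theorem for matrix weights, both for arbitrary weights and for weights with a given Muckenhoupt characteristic. We begin with the history of the problem. Let $\D$ be the dyadic cubes in $\R^n$ and let $w$ be a scalar weight. The classical theorem says that if the numbers $\alpha_Q\geq0$ satisfy $\sum_{P\subseteq Q}\alpha_P\leq w(Q)$ for every $Q\in\D$, then
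\[ \sum_{Q\in\D}\alpha_Q\bigg|\frac1{w(Q)}\int_Q fw\,dx\bigg|^2\leq 4\int_{\R^n}|f|^2w\,dx. \]
Nothing is assumed about $w$, which is why this inequality is so useful in two-weight problems. The constant $4$ cannot be lowered.

Now let $W$ be a matrix weight, that is, a locally integrable $d\times d$ matrix function that is positive definite almost everywhere. For $\vf:\R^n\to\C^d$, put
\[ \|\vf\|_W^2=\int_{\R^n}(W\vf,\vf)\,dx,\qquad W(Q)=\int_QW\,dx,\qquad E_Q^W\vf=W(Q)^{-1}\int_QW\vf\,dx. \]
A sequence $\alpha=\{\alpha_Q\}_{Q\in\D}$ of positive semi-definite matrices is \emph{$W$-Carleson} if
\begin{equation}\label{eqn:carleson}
\sum_{P\subseteq Q}\alpha_P\leq W(Q),\qquad Q\in\D.
\end{equation}
Define $\calC(W)$ to be the least constant such that
\begin{equation}\label{eqn:embedding}
\sum_{Q\in\D}\big(\alpha_QE_Q^W\vf,E_Q^W\vf\big)\leq \calC(W)\|\vf\|_W^2
\end{equation}
for all $\vf$ with $\|\vf\|_W<\infty$ and all $W$-Carleson sequences. Taking $\vf=\ve\chi_Q$ shows that, up to a constant, \eqref{eqn:carleson} is necessary for an inequality of this kind.

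Even when $W$ is the identity, $\calC(W)$ is unbounded as $d\to\infty$. By the work of Nazarov, Treil and Volberg~\cite{NTV}, Katz~\cite{Katz}, and Nazarov, Pisier, Treil and Volberg~\cite{NPTV}, its order is $\log^2d$. Weighted embeddings first appeared for the matrix $A_2$ weights of Treil and Volberg~\cite{TV}. We use the dyadic characteristic
\[ [W]_{A_2}=\sup_{Q\in\D}\big|\avg{W}_Q^{1/2}\avg{W^{-1}}_Q^{1/2}\big|_{\op}^2, \]
where $\avg{\cdot}_Q$ is the average over $Q$. For such weights, Isralowitz, Kwon and Pott~\cite{IKP} and Bickel and Wick~\cite{BW} proved embedding theorems with constants depending on $d$ and on the weight. Culiuc and Treil~\cite{CT} then removed every hypothesis on $W$: they bounded $\calC(W)$ by a polynomial in $d$. Their theorem is a main ingredient in the two-weight theory of well localized operators with matrix measures~\cite{BCTW}.

This left a gap between $\log^2d$ and a power of $d$. Petermichl, Pott and Reguera~\cite{PPR} asked for the true growth, and in particular whether a non-trivial weight can attain the upper estimate. Our first theorem shows that both rates occur and locates the transition between them. Its upper bound holds for the larger class $A_\infty$, defined by
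\[ [W]_{A_\infty}=\sup_{Q\in\D}\exp\bigg(\frac1{|Q|}\int_Q\log\big|\avg{W}_Q^{1/2}W^{-1/2}(y)\big|_{\op}^2\,dy\bigg)<\infty. \]
Up to a factor of $d$, this is the dyadic form of the $A_{2,\infty}$ characteristic of Bu, Hyt\"onen, Yang and Yuan~\cite{BHYY}. We have $[W]_{A_\infty}\leq d\,[W]_{A_2}$.

\begin{theorem}\label{thm:main}
If $W\in A_\infty$ is a $d\times d$ matrix weight on $\R^n$, then
\begin{equation}\label{eqn:log-bound}
\calC(W)\leq 36\Big(n+11+\log_2d+\tfrac52\log_2[W]_{A_\infty}\Big)^2.
\end{equation}
Moreover, there are constants $c>0$ and $C(n)$ such that for all $d\geq1$ and $A\geq1$,
\begin{equation}\label{eqn:two-sided}
c\min\{d,\log(2dA)\}^2\leq\sup_{[W]_{A_2}\leq A}\calC(W)\leq C(n)\min\{d,\log(2dA)\}^2,
\end{equation}
where the supremum is over $d\times d$ matrix weights on $\R^n$.
\end{theorem}

When the characteristic is unrestricted we obtain the exact constant.

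\begin{theorem}\label{thm:exact}
For all $n,d\geq1$, the supremum of $\calC(W)$ over all $d\times d$ matrix weights on $\R^n$ equals $4d^2$. It does not change if we allow only real weights in $A_2$.
\end{theorem}

\begin{remark}
We claim no novelty for the inequality $\calC(W)\leq4d^2$. The method is that of~\cite{CT}, and to our recollection the improvement of their original constant to $4d^2$ is due to F.~Nazarov. We include a short proof. What is new in Theorem~\ref{thm:exact} is the lower bound. We know of no earlier example in which the growth is faster than $\log^2 d$.
\end{remark}

The proof of \eqref{eqn:log-bound} is built on the argument by which Cruz-Uribe and Penrod~\cite{CUP} proved that the matrix $\mathcal A_{p(\cdot)}$ classes are open. They establish a scalar reverse H\"older inequality whose exponent and constant depend on the weight only through its characteristic. They can therefore apply it on each cube to the $d$ scalar weights obtained by normalizing the matrix weight on that cube, and add the results~\cite[Lemmas~5.10 and~5.11]{CUP}. (For constant exponents this device goes back to Christ and Goldberg~\cite{CG}.) In our problem it gives a bound that loses powers of $d$ and $[W]_{A_\infty}$. However, this bound uses no cancellation, so it survives when the averages $E_Q^W$ are perturbed by a complex parameter. For positive values of the parameter there is a dimension-free estimate of Culiuc and Treil. Combining the two replaces the polynomial loss by its logarithm.

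\medskip

Our application is to the maximal operator
\[ M_W\vf(x)=\sup_{Q\in\D}\big|W^{1/2}(x)E_Q^W\vf\big|\chi_Q(x), \]
which is the matrix form of the weighted Doob maximal operator. Let $\|M_W\|$ be the least constant in the inequality $\|M_W\vf\|_{L^2(\R^n)}\leq\|M_W\|\|\vf\|_W$. Petermichl, Pott and Reguera~\cite{PPR} deduced from the embedding theorem that it is finite, and asked how it grows with $d$.

\begin{theorem}\label{thm:maximal}
If $W\in A_\infty$, then $\|M_W\|\leq C(n)\log(2d[W]_{A_\infty})$. For arbitrary $d\times d$ matrix weights,
\[ \sqrt{d+1}\leq\sup_W\|M_W\|\leq2d. \]
\end{theorem}

Thus the growth is polynomial here as well. This is only a partial answer to their second question, since we do not determine the exponent.

\medskip

The paper has five further sections. Section~\ref{sec:prelim} collects the scalar tools. In Section~\ref{sec:Ainfty} we prove the reverse H\"older inequality for matrix $A_\infty$ weights and the embedding that follows from it, with explicit constants. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:maximal} contains the proof of Theorem~\ref{thm:maximal}.

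Our notation is as follows. All cubes are dyadic. The inner product and norm in $\C^d$ are $(\cdot,\cdot)$ and $|\cdot|$, the coordinate basis is $\{\ve_i\}_{i=1}^d$, and $|\cdot|_{\op}$ is the operator norm. Inequalities between self-adjoint matrices are meant in the sense of quadratic forms. Given $W$ and a non-zero vector $\ve$, we write $w_{\ve}=(W\ve,\ve)$.

\section{Preliminaries}\label{sec:prelim}

We first record three known results. The first is the $L^p$ form of the scalar embedding theorem; see, for instance, \cite{HP}.

\begin{lemma}\label{lem:scalar-carleson}
Suppose $a_Q\geq0$ and $\sum_{P\subseteq Q}a_P\leq K|Q|$ for all $Q\in\D$. Then for $1<p<\infty$ and $h\geq0$,
\[ \sum_{Q\in\D}a_Q\avg{h}_Q^p\leq K(p')^p\int_{\R^n}h^p\,dx. \]
\end{lemma}

The second is Bernstein's inequality. The vector-valued statement follows from the scalar one applied to $\re(g,\ve)$.

\begin{lemma}\label{lem:bernstein}
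If $g$ is a trigonometric polynomial of degree at most $m$ with values in a finite-dimensional Hilbert space, then $\|g'(0)\|\leq m\sup_\theta\|g(\theta)\|$.
\end{lemma}

\begin{lemma}\cite{NPTV}\label{lem:NPTV}
There is an absolute constant $c>0$ such that if $n=1$ and $W$ is the $d\times d$ identity matrix, then $\calC(W)\geq c\log^2(2d)$.
\end{lemma}

For small $d$, Lemma~\ref{lem:NPTV} only says that $\calC(W)\geq1$. This holds for every weight: let $\alpha_Q=W(Q)$ for a single cube and let $\vf=\ve\chi_Q$.

Next is the scalar reverse H\"older inequality. It is a weaker form of the results in~\cite{HP,HPR}. We repeat their argument because our hypothesis involves only dyadic cubes.

\begin{lemma}\label{lem:scalarRH}
Let $w$ be a scalar weight such that $\avg{w}_P\leq A\exp\avg{\log w}_P$ for all $P\in\D$, and let $r=1+(2^{n+3}A)^{-1}$. Then for all $Q\in\D$,
\[ \avg{w^r}_Q\leq8A\avg{w}_Q^r. \]
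\end{lemma}

\begin{proof}
Let $\calM_P$ be the maximal operator over the dyadic subcubes of $P$. By Jensen's inequality and the hypothesis, $\calM_Pw\leq A(\calM_Pw^{1/2})^2$, so Doob's inequality gives
\begin{equation}\label{eqn:FW}
\int_P\calM_Pw\,dx\leq4A\,w(P).
\end{equation}
Fix $Q$, assume that $\avg{w}_Q=1$, and let $m=\calM_Qw\geq1$. For $\lambda\geq1$, the set $\{m>\lambda\}$ is the union of the maximal cubes $P\subsetneq Q$ with $\avg{w}_P>\lambda$. On each of them $m=\calM_Pw$ and $\avg{w}_P\leq2^n\lambda$. Hence, by \eqref{eqn:FW},
\[ \int_{\{m>\lambda\}}m\,dx\leq2^{n+2}A\lambda\,|\{m>\lambda\}|. \]
Let $\epsilon=r-1$ and $m_k=\min\{m,k\}$, where $k>1$. Since $2^{n+2}A\epsilon=\frac12$,
\begin{align*}
\int_Qm\,m_k^\epsilon\,dx&=\int_Qm\,dx+\epsilon\int_1^k\lambda^{\epsilon-1}\int_{\{m>\lambda\}}m\,dx\,d\lambda\\
&\leq4A|Q|+\frac12\int_1^k\lambda^\epsilon|\{m>\lambda\}|\,d\lambda
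\leq4A|Q|+\frac12\int_Qm\,m_k^\epsilon\,dx.
\end{align*}
The last integral is finite, so it is at most $8A|Q|$. Let $k\to\infty$ and use that $w\leq m$ almost everywhere on $Q$.
\end{proof}

Deleting terms from a $W$-Carleson sequence leaves it $W$-Carleson. In the definition of $\calC(W)$ we may therefore consider only finitely supported sequences. The final lemma of this section lets us build all our examples on the line.

\begin{lemma}\label{lem:transfer}
Let $W$ be a $k\times k$ matrix weight on $\R$, let $d\geq k$, and define $\widetilde W(x)=W(x_1)\oplus I_{d-k}$ on $\R^n$. Then $[\widetilde W]_{A_2}=[W]_{A_2}$ and $\calC(\widetilde W)\geq\calC(W)$.
\end{lemma}

\begin{proof}
The first claim holds because averages of $W(x_1)$ over a cube $J\times Q'$ are averages over $J$, and $[W]_{A_2}\geq1$. For the second, fix $\vf$ and a finitely supported $W$-Carleson sequence $\alpha$. Choose $\ell=2^m$ larger than the length of every interval in the support of $\alpha$, and let $S=[0,\ell)^{n-1}$. Define $\widetilde\alpha_{J\times Q'}=|Q'|\alpha_J\oplus0$ if $Q'\subseteq S$, and $\widetilde\alpha_Q=0$ for all other cubes. Then
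\[ \sum_{P\subseteq J\times Q'}\widetilde\alpha_P=|Q'\cap S|\sum_{J'\subseteq J}\alpha_{J'}\oplus0\leq\widetilde W(J\times Q'). \]
If we test with $\vf(x_1)\chi_S(x_2,\ldots,x_n)\oplus0$, then the sum in \eqref{eqn:embedding} and the squared norm are both multiplied by $|S|$.
\end{proof}

\section{Lemmas for Matrix $A_\infty$ Weights}\label{sec:Ainfty}

In this section $W\in A_\infty$ and $A=[W]_{A_\infty}$. For $A_2$ weights, estimates of the kind proved here underlie the embedding theorems in~\cite{IKP,BW}. We need to know that every constant is polynomial in $d$ and $A$, so we give the proofs. Put
\[ N_Q(y)=\big|\avg{W}_Q^{1/2}W^{-1/2}(y)\big|_{\op}^2. \]
Writing $\avg{W}_Q^{1/2}\ve=\avg{W}_Q^{1/2}W^{-1/2}(y)W^{1/2}(y)\ve$, we see that for every $\ve\neq0$,
\begin{equation}\label{eqn:NQ}
\avg{w_{\ve}}_Q\leq N_Q(y)\,w_{\ve}(y).
\end{equation}
In particular, the negative part of $\log N_Q$ is at most $w_{\ve}/\avg{w_{\ve}}_Q$. Hence the integral defining $[W]_{A_\infty}$ always makes sense, and
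\begin{equation}\label{eqn:logplus}
\avg{\log^+N_Q}_Q\leq1+\log A.
\end{equation}
Also, by Jensen's inequality,
\[ \exp\avg{\log N_Q}_Q\leq\avg{N_Q}_Q\leq\tr\big(\avg{W}_Q^{1/2}\avg{W^{-1}}_Q\avg{W}_Q^{1/2}\big), \]
which proves that $[W]_{A_\infty}\leq d\,[W]_{A_2}$.

The first lemma is the analogue of \cite[Lemma~5.11]{CUP}. The scalar weights in its proof change from cube to cube, but the exponent does not.

\begin{lemma}\label{lem:matrixRH}
Let $r=1+(2^{n+3}A)^{-1}$. Then for all $Q\in\D$,
\[ \Big\langle\big|W^{1/2}\avg{W}_Q^{-1/2}\big|_{\op}^{2r}\Big\rangle_Q^{1/r}\leq8dA. \]
\end{lemma}

\begin{proof}
Take logarithms in \eqref{eqn:NQ} and average. This shows that $A\geq1$ and that every $w_{\ve}$ satisfies the hypothesis of Lemma~\ref{lem:scalarRH} with the same constant $A$. Fix $Q$ and let $w_i=|W^{1/2}\avg{W}_Q^{-1/2}\ve_i|^2$. Each $w_i$ is of the form $w_{\ve}$, and $\avg{w_i}_Q=1$, so $\avg{w_i^r}_Q^{1/r}\leq8A$. Since $|W^{1/2}\avg{W}_Q^{-1/2}|_{\op}^2\leq\sum_{i=1}^dw_i$, the result follows from Minkowski's inequality.
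\end{proof}

The second lemma converts a $W$-Carleson sequence into a scalar Carleson sequence for Lebesgue measure.

\begin{lemma}\label{lem:trace}
Let $\alpha$ be $W$-Carleson and let $a_P=\tr(\alpha_P\avg{W}_P^{-1})$. Then for all $Q\in\D$,
\[ \sum_{P\subseteq Q}a_P\leq15\,dA^2|Q|. \]
\end{lemma}

\begin{proof}
Let $\delta=(eA)^{-2}$. Given a cube $S$, define its stopping children to be the maximal cubes $P\subseteq S$ for which the inequality $\avg{W}_P\geq\delta\avg{W}_S$ fails. For such a cube $P$ there is a vector $\ve$ with $\avg{w_{\ve}}_P<\delta\avg{w_{\ve}}_S$. By \eqref{eqn:NQ} and Jensen's inequality,
\[ \avg{\log N_S}_P\geq\log\avg{w_{\ve}}_S-\log\avg{w_{\ve}}_P>2(1+\log A). \]
Therefore, by \eqref{eqn:logplus}, the stopping children of $S$ have total measure at most $|S|/2$.

Let $\mathcal S$ consist of $Q$, its stopping children, their stopping children, and so on. Then $\sum_{S\in\mathcal S}|S|\leq2|Q|$. If $P\subseteq Q$ and $S$ is the smallest cube in $\mathcal S$ containing $P$, then $\avg{W}_P^{-1}\leq\delta^{-1}\avg{W}_S^{-1}$. Thus, by \eqref{eqn:carleson},
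\[ \sum_{P\subseteq Q}a_P\leq\delta^{-1}\sum_{S\in\mathcal S}\tr\Big(\sum_{P\subseteq S}\alpha_P\avg{W}_S^{-1}\Big)\leq\delta^{-1}\sum_{S\in\mathcal S}d|S|\leq2e^2dA^2|Q|. \qedhere\]
\end{proof}

Together these lemmas give an embedding in which $\alpha_Q$ enters only through a trace.

\begin{prop}\label{prop:crude}
If $\alpha$ is $W$-Carleson, then
\[ \sum_{Q\in\D}\tr\big(\alpha_QW(Q)^{-1}\big)\bigg|W(Q)^{-1/2}\int_QW\vf\,dx\bigg|^2\leq4^{n+8}d^2A^5\|\vf\|_W^2. \]
\end{prop}

\begin{proof}
With $a_Q$ as in Lemma~\ref{lem:trace}, the left-hand side equals $\sum_Qa_Q|\avg{W}_Q^{-1/2}\avg{W\vf}_Q|^2$. Let $r$ be as in Lemma~\ref{lem:matrixRH}, and set $s=(2r)'$, $p=2/s$ and $h=|W^{1/2}\vf|^s$. Then
\[ 1<p<2,\qquad p'=2+\frac1{r-1}\leq2^{n+4}A,\qquad\int_{\R^n}h^p\,dx=\|\vf\|_W^2. \]
By H\"older's inequality and Lemma~\ref{lem:matrixRH},
\[ \big|\avg{W}_Q^{-1/2}\avg{W\vf}_Q\big|^2\leq\Big\langle\big|\avg{W}_Q^{-1/2}W^{1/2}\big|_{\op}\,|W^{1/2}\vf|\Big\rangle_Q^2\leq8dA\avg{h}_Q^p. \]
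By Lemmas~\ref{lem:scalar-carleson} and~\ref{lem:trace}, the sum is at most $8dA\cdot15dA^2\cdot(2^{n+4}A)^2\|\vf\|_W^2$. Since $120\leq4^4$, this proves the proposition.
\end{proof}

\section{The Upper Bounds in the Embedding Theorem}\label{sec:upper}

Fix a matrix weight $W$, a finitely supported $W$-Carleson sequence $\alpha$, and a function $\vf$ with $\|\vf\|_W=1$. Define
\[ \vF_Q=\int_QW\vf\,dx,\qquad\sigma_Q=\sum_{P\subseteq Q}\alpha_P,\qquad\Lambda_Q=W(Q)^{-1/2}\sigma_QW(Q)^{-1/2}. \]
By \eqref{eqn:carleson}, $0\leq\Lambda_Q\leq I$. For $z\in\C\setminus(-\infty,-1]$, let
\begin{equation}\label{eqn:Phi}
\Phi_Q(z)=\alpha_Q^{1/2}\big(W(Q)+z\sigma_Q\big)^{-1}\vF_Q=\alpha_Q^{1/2}W(Q)^{-1/2}(I+z\Lambda_Q)^{-1}W(Q)^{-1/2}\vF_Q.
\end{equation}
Then $\Phi=\{\Phi_Q\}_Q$ is an analytic function with values in a finite-dimensional Hilbert space, normed by $\|\Phi\|^2=\sum_Q|\Phi_Q|^2$. The left-hand side of \eqref{eqn:embedding} is $\|\Phi(0)\|^2$.

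The next lemma is the Bellman function estimate of Culiuc and Treil. It holds for all weights and does not involve $d$, but it degenerates as $t\to0$.

\begin{lemma}\cite{CT}\label{lem:bellman}
For all $t>0$, $\|\Phi(t)\|\leq t^{-1/2}$.
\end{lemma}

\begin{proof}
Let $B_Q=W(Q)+t\sigma_Q$ and
\[ b_Q=\max_{\ve\in\C^d}\big[2\re(\vF_Q,\ve)-(B_Q\ve,\ve)\big]. \]
The maximum is attained at $\ve_Q=B_Q^{-1}\vF_Q$. Since $B_Q\geq W(Q)$ and $2\re(W\vf,\ve)-(W\ve,\ve)\leq(W\vf,\vf)$, we have
\begin{equation}\label{eqn:bQ}
0\leq b_Q\leq\int_Q(W\vf,\vf)\,dx.
\end{equation}
If $Q'$ runs over the dyadic children of $Q$, then $\vF_Q=\sum\vF_{Q'}$ and $B_Q=t\alpha_Q+\sum B_{Q'}$. Using $\ve_Q$ as a competitor in each $b_{Q'}$, we get
\[ t|\Phi_Q(t)|^2=t(\alpha_Q\ve_Q,\ve_Q)\leq\sum_{Q'}b_{Q'}-b_Q. \]
Add these inequalities over all cubes that lie in some cube of the support of $\alpha$ and are no smaller than the smallest cube of the support. The right-hand sides telescope, and by \eqref{eqn:bQ} their sum is at most $\|\vf\|_W^2=1$.
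\end{proof}

We pass from $t>0$ to $t=0$ in two ways. The first uses the reverse H\"older inequality, through Proposition~\ref{prop:crude}. As we recall it, the idea of combining a Bellman estimate with a crude bound for complex values of the parameter comes from the unweighted case in~\cite{NTV}.

\begin{proof}[Proof of inequality \eqref{eqn:log-bound}]
Let $A=[W]_{A_\infty}$. If $|z|\leq\frac12$, then $|(I+z\Lambda_Q)^{-1}|_{\op}\leq2$. Moreover,
\[ |\alpha_Q^{1/2}W(Q)^{-1/2}|_{\op}^2\leq\tr(\alpha_QW(Q)^{-1}). \]
By \eqref{eqn:Phi} and Proposition~\ref{prop:crude},
\[ \|\Phi(z)\|\leq\Gamma:=2^{n+9}dA^{5/2},\qquad|z|\leq\tfrac12. \]
By Cauchy's estimates, the $k$th Taylor coefficient of $\Phi$ at the origin has norm at most $2^k\Gamma$. Let $m=\lceil\log_2\Gamma\rceil+1$, and let $\Psi$ be the sum of the Taylor terms of degree less than $m$. For $0\leq t\leq\frac14$,
\[ \|\Phi(t)-\Psi(t)\|\leq\Gamma\sum_{k\geq m}2^{-k}\leq1. \]
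By Lemma~\ref{lem:bellman}, it follows that $\|s\Psi(s^2)\|\leq1+|s|\leq\frac32$ for $-\frac12\leq s\leq\frac12$. Thus
\[ g(\theta)=\tfrac12\sin\theta\;\Psi\big(\tfrac14\sin^2\theta\big) \]
is a trigonometric polynomial of degree less than $2m$ that is bounded by $\frac32$, and $g'(0)=\frac12\Phi(0)$. By Lemma~\ref{lem:bernstein}, $\|\Phi(0)\|\leq6m$. Since $m\leq n+11+\log_2d+\frac52\log_2A$, this gives \eqref{eqn:log-bound}.
\end{proof}

The second way uses only the fact that each $\Phi_Q$ is a rational function of degree at most $d$.

\begin{proof}[Proof that $\calC(W)\leq4d^2$]
By Cramer's rule, $\Psi_Q(t)=\det(I+t\Lambda_Q)\Phi_Q(t)$ is a polynomial of degree at most $d-1$. For $t>0$ we have $0<\det(I+t\Lambda_Q)\leq(1+t)^d$. Hence, by Lemma~\ref{lem:bellman}, $\Psi=\{\Psi_Q\}_Q$ satisfies $\|\Psi(t)\|\leq(1+t)^dt^{-1/2}$. The function
\[ g(\theta)=\sin\theta\cos^{2d-1}\theta\;\Psi(\tan^2\theta)=\frac{\tan\theta}{(1+\tan^2\theta)^d}\,\Psi(\tan^2\theta) \]
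is therefore a trigonometric polynomial of degree at most $2d$ that is bounded by $1$. Since $g'(0)=\Psi(0)=\Phi(0)$, Lemma~\ref{lem:bernstein} gives $\|\Phi(0)\|\leq2d$.
\end{proof}

The upper bound in \eqref{eqn:two-sided} follows from these two estimates and the inequality $[W]_{A_\infty}\leq d\,[W]_{A_2}$.

\begin{remark}
By \eqref{eqn:log-bound}, a weight with $\calC(W)\geq d^2$ must have characteristic exponentially large in $d$. The weights in the next section have characteristic of just this size.
\end{remark}

\section{Extremal Weights}\label{sec:lower}

Our examples are modeled on $d$ geometric sequences that decay at widely separated rates. Such sequences are nearly orthogonal, so changing their signs hardly affects the Carleson condition. On the other hand, when a still slower sequence is projected onto their span, the $d$ coefficients all have modulus close to $2$. Their signs alternate, and we can choose $\alpha$ so that they add instead of cancelling. The near orthogonality of lacunary exponentials is classical. It is also responsible for the sharpness of the bound, familiar in systems theory, of a transfer function by twice the sum of its Hankel singular values~\cite{Glover}.

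We fix notation for this section and the next. Given $R\geq169$, define
\[ \mu_k=R^{-k},\qquad q_k=\frac{1-\mu_k}{1+\mu_k},\qquad1\leq k\leq d+1, \]
and let $q_*=q_{d+1}$ and $D=\diag(q_1,\ldots,q_d)$. Then $2^{-1/2}<q_1<\cdots<q_d<q_*<1$, and
\begin{equation}\label{eqn:identities}
1-q_kq_l=\frac{2(\mu_k+\mu_l)}{(1+\mu_k)(1+\mu_l)},\qquad\frac{q_k-q_l}{1-q_kq_l}=\frac{\mu_l-\mu_k}{\mu_l+\mu_k}.
\end{equation}
For $j\geq0$, let $Q_j=[0,2^{-j})$ and $J_j=Q_j\setminus Q_{j+1}$.

Let $\vu\in\R^d$ have entries $u_k=(1-q_k^2)^{1/2}$, and define
\[ G=\sum_{j\geq0}D^j\vu\vu^*D^j,\qquad\vy=\sum_{j\geq0}q_*^jD^j\vu. \]
Summing the series and using \eqref{eqn:identities}, we find that
\[ G_{kl}=\frac{u_ku_l}{1-q_kq_l}=\frac{2\sqrt{\mu_k\mu_l}}{\mu_k+\mu_l},\qquad y_k=\frac{u_k}{1-q_*q_k}. \]
In particular, $G_{kk}=1$ and $0<G_{kl}\leq2R^{-|k-l|/2}$. By Schur's test,
\begin{equation}\label{eqn:G}
|G-I|_{\op}\leq\delta:=\frac4{\sqrt R-1}\leq\frac13.
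\end{equation}

\begin{lemma}\label{lem:coefficients}
The real numbers $x_k=u_k(G^{-1}\vy)_k$ satisfy $|x_k|\geq2(1-3/R)$ for $1\leq k\leq d$.
\end{lemma}

\begin{proof}
The equation $G(G^{-1}\vy)=\vy$ says that the rational function
\[ h(z)=\frac1{1-q_*z}-\sum_{k=1}^d\frac{x_k}{1-q_kz} \]
vanishes at $q_1,\ldots,q_d$. Over the common denominator its numerator has degree at most $d$. Hence, for some constant $\kappa$,
\[ h(z)=\frac{\kappa B(z)}{1-q_*z},\qquad B(z)=\prod_{l=1}^d\frac{z-q_l}{1-q_lz}. \]
Comparing the poles at $1/q_*$ gives $\kappa=1/B(1/q_*)=B(q_*)$. Comparing the poles at $1/q_k$ gives
\[ x_k=B(q_*)\,\frac{1-q_k^2}{q_*-q_k}\prod_{l\neq k}\frac{1-q_kq_l}{q_k-q_l}. \]
By \eqref{eqn:identities}, each factor in the last product has modulus greater than $1$, and
\[ B(q_*)=\prod_{m=1}^d\frac{1-R^{-m}}{1+R^{-m}}\geq1-2\sum_{m\geq1}R^{-m}=\frac{R-3}{R-1}. \]
Finally, $(1-q_k^2)/(q_*-q_k)\geq1+q_k\geq2R/(R+1)$. Therefore
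\[ |x_k|\geq\frac{2R(R-3)}{R^2-1}\geq2\Big(1-\frac3R\Big). \qedhere\]
\end{proof}

\begin{prop}\label{prop:example}
For every $d\geq1$ and $R\geq169$ there is a real $d\times d$ matrix weight $W$ on $\R$ such that
\[ [W]_{A_2}\leq R^{2d},\qquad\calC(W)\geq4d^2\,\frac{\sqrt R-5}{\sqrt R+3}\Big(1-\frac7R\Big)^2. \]
\end{prop}

\begin{proof}
Let $\eta=R^{-d}$ and $H=\vu\vu^*+\eta(I-D^2)$. Since $1-q_k^2\geq\mu_k\geq R^{-d}$, we have $H\geq R^{-2d}I$. Define $W$ on $[0,1)$ by
\[ W(x)=2^{j+1}D^jHD^j,\qquad x\in J_j, \]
and extend it to $\R$ with period $1$. Then $W(J_j)=D^jHD^j$. Since $\sum_{m\geq0}D^m(I-D^2)D^m=I$,
\begin{equation}\label{eqn:WQj}
W(Q_j)=D^j(G+\eta I)D^j.
\end{equation}

We first estimate the characteristic. A dyadic subinterval of $[0,1)$ is either one of the $Q_j$ or lies in some $J_j$, where $W$ is constant. A dyadic interval of length at least $1$ has the same averages as $Q_0$. So it is enough to consider the intervals $Q_j$. By \eqref{eqn:G} and \eqref{eqn:WQj}, $\avg{W}_{Q_j}\leq2^{j+1}D^{2j}$. Since $D^{-2}\leq2I$,
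\[ \avg{W^{-1}}_{Q_j}=2^j\sum_{i\geq j}4^{-i-1}D^{-i}H^{-1}D^{-i}\leq2^jR^{2d}\sum_{i\geq j}4^{-i-1}D^{-2i}\leq2^{-j-1}R^{2d}D^{-2j}. \]
The quantity $|X^{1/2}Y^{1/2}|_{\op}$ is increasing in each of the positive matrices $X$ and $Y$. Thus $[W]_{A_2}\leq R^{2d}$.

Next we define the Carleson sequence. Let $\Sigma$ be the diagonal matrix whose entries are the signs of the numbers $x_k$ in Lemma~\ref{lem:coefficients}. Set
\[ \vv=\Sigma\vu,\qquad\gamma=\frac{1-\delta}{1+\delta}=\frac{\sqrt R-5}{\sqrt R+3},\qquad\alpha_{Q_j}=\gamma D^j\vv\vv^*D^j, \]
and let $\alpha_Q=0$ for all other intervals. Since $\Sigma$ commutes with $D$, by \eqref{eqn:G} and \eqref{eqn:WQj} we have
\[ \sum_{i\geq j}\alpha_{Q_i}=\gamma D^j\Sigma G\Sigma D^j\leq(1-\delta)D^{2j}\leq W(Q_j). \]
Any other dyadic interval contains either none of the $Q_i$ or all of them. Hence $\alpha$ is $W$-Carleson.

Finally, define $\vf=q_*^jD^{-j}H^{-1}\vu$ on $J_j$, and $\vf=0$ outside $[0,1)$. Since $H\geq\vu\vu^*$, we have $(H^{-1}\vu,\vu)\leq1$, and so
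\begin{equation}\label{eqn:normf}
\|\vf\|_W^2\leq\sum_{j\geq0}q_*^{2j}.
\end{equation}
Moreover, $\int_{J_j}W\vf\,dx=q_*^jD^j\vu$, so $\int_{Q_j}W\vf\,dx=q_*^jD^j\vy$. By \eqref{eqn:WQj},
\[ E_{Q_j}^W\vf=q_*^jD^{-j}(G+\eta I)^{-1}\vy. \]
Consequently,
\[ \big(\alpha_{Q_j}E_{Q_j}^W\vf,E_{Q_j}^W\vf\big)=\gamma\,q_*^{2j}\big|\big((G+\eta I)^{-1}\vy,\vv\big)\big|^2. \]
Summing in $j$ and comparing with \eqref{eqn:normf}, we get
\begin{equation}\label{eqn:lower}
\calC(W)\geq\gamma\big|\big((G+\eta I)^{-1}\vy,\vv\big)\big|^2.
\end{equation}

By the choice of $\Sigma$ and Lemma~\ref{lem:coefficients}, $(G^{-1}\vy,\vv)=\sum_k|x_k|\geq2d(1-3/R)$. To control the effect of $\eta$, note that $|(G+\eta I)^{-1}-G^{-1}|_{\op}\leq\eta(1-\delta)^{-2}\leq\frac94R^{-d}$, and that
\[ |\vy|^2\leq\sum_{k=1}^d\frac{1+q_k}{1-q_k}=\sum_{k=1}^dR^k\leq2R^d,\qquad|\vv|^2\leq\sum_{k=1}^d4\mu_k\leq\frac4{R-1}. \]
So replacing $G$ by $G+\eta I$ changes the inner product by at most
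\[ \frac94\bigg(\frac8{R^d(R-1)}\bigg)^{1/2}\leq\frac7R. \]
The inner product in \eqref{eqn:lower} is therefore at least $2d(1-3/R)-7/R\geq2d(1-7/R)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound was proved in Section~\ref{sec:upper}. For the lower bound, let $R\to\infty$ in Proposition~\ref{prop:example} and apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound in \eqref{eqn:two-sided} remains. Denote the supremum there by $S$. The identity has characteristic $1$, so by Lemmas~\ref{lem:NPTV} and~\ref{lem:transfer}, $S\geq c\log^2(2d)$. Also, $S\geq1$. Now let
\[ k=\min\bigg\{d,\Big\lfloor\frac{\log A}{2\log169}\Big\rfloor\bigg\}. \]
If $k\geq1$, Proposition~\ref{prop:example} with $R=169$ gives a $k\times k$ weight with $[W]_{A_2}\leq169^{2k}\leq A$ and $\calC(W)\geq2k^2(162/169)^2\geq k^2$. By Lemma~\ref{lem:transfer}, $S\geq k^2$, and this is trivially true if $k=0$. Thus, with absolute constants $c_1,c_2>0$,
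\[ S^{1/2}\geq c_1\big(\log(2d)+k+1\big)\geq c_2\big(\log(2d)+\min\{d,\log A\}\big)\geq c_2\min\{d,\log(2dA)\}. \qedhere\]
\end{proof}

\section{The Matrix Weighted Maximal Operator}\label{sec:maximal}

The upper bounds in Theorem~\ref{thm:maximal} come from the usual linearization, as in~\cite{PPR}. For the lower bound we use the same decay rates as in Section~\ref{sec:lower}, but arrange that each rate produces a large value on a different set.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Restrict the supremum in $M_W\vf$ to a finite family of cubes. There are pairwise disjoint measurable sets $S_Q\subseteq Q$, covering the union of the family, such that on $S_Q$ the supremum is attained at $Q$. The sequence $\alpha_Q=\int_{S_Q}W\,dx$ is $W$-Carleson. The square of the $L^2$ norm of the restricted maximal function is the left-hand side of \eqref{eqn:embedding}. By monotone convergence, $\|M_W\|^2\leq\calC(W)$. Both upper bounds now follow from Theorems~\ref{thm:main} and~\ref{thm:exact}.

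For the lower bound we may take $n=1$. Indeed, we will use only subintervals of $[0,1)$, so for $n>1$ the same computation applies to $W(x_1)$ and $\vf(x_1)\chi_{[0,1)^n}(x)$.

Set $\ve_0=\ve_{d+1}=0$ and $\vb_m=\ve_m-\ve_{m+1}$ for $0\leq m\leq d$. The matrix $L=\sum_{m=0}^d\vb_m\vb_m^*$ is positive definite and tridiagonal, with $2$ on the diagonal and $-1$ next to it. Divide each $J_j$ into $d+1$ equal intervals $J_{j,0},\ldots,J_{j,d}$. Given $\eta>0$, define
\[ W(x)=|J_{j,m}|^{-1}D^j(\vb_m\vb_m^*+\eta I)D^j,\qquad x\in J_{j,m}, \]
and let $W=I$ outside $[0,1)$. Then
\[ W(Q_j)=D^jK_\eta D^j,\qquad K_\eta=\sum_{i\geq0}D^i\big(L+(d+1)\eta I\big)D^i. \]
Let $\vf=(1+\eta)^{-1}q_*^jD^{-j}\ve_d$ on $J_{j,d}$, and let $\vf=0$ elsewhere. Since $\vb_d=\ve_d$, we have $\int_{J_j}W\vf\,dx=q_*^jD^j\ve_d$ and $\|\vf\|_W^2\leq\sum_{j\geq0}q_*^{2j}$. Hence,
\[ E_{Q_j}^W\vf=q_*^jD^{-j}\vx,\qquad\text{where}\quad\vx=\frac{K_\eta^{-1}\ve_d}{1-q_*q_d}. \]

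Let $s_m=\lfloor R^{m+1/2}\rfloor$ for $0\leq m<d$, and let $s_d=0$. The intervals $J_{j+s_m,m}$, with $j\geq0$ and $0\leq m\leq d$, are pairwise disjoint, and $J_{j+s_m,m}\subseteq Q_j$. Therefore,
\[ \int_{J_{j+s_m,m}}(M_W\vf)^2\,dx\geq\int_{J_{j+s_m,m}}\big(WE_{Q_j}^W\vf,E_{Q_j}^W\vf\big)\,dx\geq q_*^{2j}\big|(D^{s_m}\vx,\vb_m)\big|^2. \]
Sum over $j$ and $m$, divide by $\|\vf\|_W^2$, and let $\eta\to0$. This is permitted since $K_0\geq L$ is invertible. We obtain
\begin{equation}\label{eqn:max-lower}
\sup_W\|M_W\|^2\geq\sum_{m=0}^d\big|(D^{s_m}\vx,\vb_m)\big|^2,
\end{equation}
where $\vx$ now solves $K_0\vx=(1-q_*q_d)^{-1}\ve_d$.

It remains to let $R\to\infty$. Multiplied by $1-q_k$, the $k$th equation for $\vx$ reads
\[ \sum_{l=1}^dL_{kl}\,\frac{1-q_k}{1-q_kq_l}\,x_l=\frac{1-q_d}{1-q_dq_{d+1}}\,(\ve_d,\ve_k). \]
By \eqref{eqn:identities},
\[ \frac{1-q_k}{1-q_kq_l}=\frac{\mu_k(1+\mu_l)}{\mu_k+\mu_l}, \]
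which tends to $0$, $\frac12$ or $1$ according as $l<k$, $l=k$ or $l>k$. So the system converges to the non-singular system $x_k-x_{k+1}=0$ for $k<d$, $x_d=1$. Hence $\vx\to(1,\ldots,1)$. Furthermore, $q_m^{s_m}\to0$ for $1\leq m<d$, and $q_{m+1}^{s_m}\to1$ for $0\leq m<d$. It follows that $(D^{s_m}\vx,\vb_m)\to-1$ for $0\leq m<d$, while $(D^{s_d}\vx,\vb_d)=x_d\to1$. The right-hand side of \eqref{eqn:max-lower} thus tends to $d+1$.
\end{proof}

\begin{remark}
The Carleson sequences produced by linearization are special, since their terms are the masses that $W$ gives to disjoint sets. The sequence in Proposition~\ref{prop:example} is not built in this way, so Theorem~\ref{thm:exact} does not show that the bound $\|M_W\|\leq2d$ is sharp. We expect the correct power of $d$ to be $\frac12$, but we have not proved this.
\end{remark}

\end{document}
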